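\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[margin=27truemm]{geometry}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ot}{\leftarrow}
\SetKwInput{KwInput}{Input}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A Simpler and Faster Certifying Algorithm\\ for Gainfree Leontief Substitution Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear programming (LP) problems with gainfree Leontief substitution systems generalize shortest path problems, and their duals include a well-studied class of Horn systems.
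Kimura and Makino proved that such problems, with $m$ equations and $n$ variables, have a combinatorial ${\rm O}(m^3n)$-time certifying algorithm.
In this paper, we give a short and self-contained proof of their theorem.
We add one artificial variable of symbolic cost $M$ to each equation.
Every iterate of value iteration is then the cost of a nonnegative right inverse of the extended constraint matrix.
All the certificates follow from this fact and a single use of gainfreeness.
The proof also lowers the running time to ${\rm O}(m^2n)$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Linear programming (LP) problems with a special sign pattern can often be solved by simple combinatorial methods.
A classical example comes from input-output analysis in economics~\cite{Dan55}.
A matrix $A\in\R^{m\times n}$ is \emph{Leontief} if no column has two positive entries, and $A\bs{x}=\bs{b}$, $\bs{x}\ge\bs{0}$ is a \emph{Leontief substitution system} if in addition $\bs{b}\ge\bs{0}$.
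Such a system describes flows in a directed hypergraph, and it is \emph{gainfree} if no cycle amplifies flow.
Jeroslow, Martin, Rardin, and Wang~\cite{JMR92} solved LP problems with gainfree systems in ${\rm O}(m^2n)$ time by value iteration.

The dual constraints $\bs{y}^TA\le\bs{c}^T$ form a \emph{Horn system}, that is, each inequality has at most one positive coefficient.
The gainfree case covers difference constraint systems~\cite{For56,Bel58}.
More generally, it covers \emph{unit-positive} Horn systems, in which $A$ is integral and its positive entries equal one~\cite{UvG88,ChS13}.

A \emph{certifying} algorithm accompanies its answer with a proof that is easy to check~\cite{MMN11}.
The Bellman--Ford algorithm, for instance, returns a potential or a negative cycle.
The algorithm of~\cite{JMR92} is certifying when an optimal solution exists, and Gupta~\cite{Gup14} asked for certifying algorithms for the feasibility of unit-positive Horn systems.
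Kimura and Makino~\cite{KiM23} answered this question with a combinatorial ${\rm O}(m^3n)$-time algorithm that certifies every outcome of an LP problem with a gainfree Leontief substitution system.
Theirs is the only proof of this theorem that we know.

\paragraph{Our contribution}
We give a much shorter proof, and with it the bound ${\rm O}(m^2n)$.
Thus certifying all outcomes costs no more than the algorithm of~\cite{JMR92}.

In~\cite{KiM23}, each bound found by value iteration carries a vector that records its derivation.
These vectors satisfy their equations only up to a slack, and much of the analysis is spent on controlling that slack.
We make the slack a variable and charge $M$ for it.
With $\bar A=(A\ \ I)$ and $\bar{\bs{c}}=(\bs{c},M,\dots,M)$, the $k$th iterate $\bs{y}^{(k)}$ then comes with a matrix $X_k$ such that
\[
X_k\ge 0,\qquad \bar AX_k=I,\qquad \bar{\bs{c}}^TX_k=(\bs{y}^{(k)})^T .
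\]
This has four consequences.
\begin{itemize}
\item For dual infeasibility, \cite{KiM23} tracks which bounds are free of $M$ and analyzes the tails and the gain of a cycle accordingly.
We replace this analysis by one observation: a nonnegative vector of negative cost has no artificial part.
\item For primal infeasibility, \cite{KiM23} needs a second and longer cycle argument.
We just run the same procedure with $\bs{c}=\bs{0}$.
\item For primal solutions and their optimality, \cite{KiM23} relies on the analysis in~\cite{JMR92}.
We read both from the vector $X_m\bs{b}$, and quote no theorem.
\item The matrices $X_k$ need not be computed, since the output uses at most three matrix-vector products.
This saves the factor $m$.
\end{itemize}

\paragraph{Related work}
The ingredients of our algorithm are known.
The hypergraph model, value iteration, and the backward retrieval of a flow are from~\cite{JMR92}.
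Starting from a symbol $M$, tracing improvements back to a cycle, subtracting two derivation vectors, and using the coefficients of $M$ as a certificate are ideas of~\cite{KiM23}.
Artificial variables of cost $M$ are the textbook big-$M$ method~\cite{BeT97}.
Our run with $\bs{c}=\bs{0}$ is essentially the phase-one problem, which Kimura and Makino~\cite[Section~4.2]{KiM23} already note can certify primal infeasibility through~\cite{JMR92}.
What we add is the use of artificial variables throughout the analysis, including that of dual infeasibility, and the resulting time bound.
A recent preprint~\cite{SP26} announces a strongly polynomial algorithm for general LP problems.
Its operation count has a term of degree $50$, so it does not give the bounds considered here.

\paragraph{Outline}
Section~\ref{sec:preliminaries} fixes the problem, the certificates, and the model of computation.
Section~\ref{sec:main} contains the algorithms and the whole proof.
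Section~\ref{sec:discussions} comments on integrality and on division, and Section~\ref{sec:conclusion} closes with a summary.

\section{Preliminaries}
\label{sec:preliminaries}

Let $[m]=\{1,\dots,m\}$.
We write $\bs{e}_i$ for the $i$th unit vector and $\bs{1}$ for the all-one vector, in the dimension required by the context.
Inequalities between vectors or matrices are entrywise.
Given a Leontief matrix $A\in\R^{m\times n}$ with $m,n\ge1$, a nonnegative $\bs{b}\in\R^m$, and $\bs{c}\in\R^n$, the primal and dual problems are
\begin{align}
&\text{minimize } \bs{c}^T\bs{x} \quad\text{subject to } A\bs{x}=\bs{b},\ \bs{x}\ge\bs{0}, \tag{P}\label{eq:P}\\
&\text{maximize } \bs{y}^T\bs{b} \quad\text{subject to } \bs{y}^TA\le\bs{c}^T. \tag{D}\label{eq:D}
\end{align}
As in~\cite{JMR92,KiM23}, the variables are assumed to be scaled so that every positive entry of $A$ is one.
Let $N$ be $m+n$ plus the number of nonzero entries of $A$, so that $N={\rm O}(mn)$.

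We view the rows of $A$ as vertices and its columns as hyperarcs.
The \emph{head} $h(j)$ of column $j$ is the row of its positive entry, and $h(j)=\emptyset$ if there is none.
With the convention $\bs{e}_\emptyset=\bs{0}$, column $j$ can be written as
\[
A_j=\bs{e}_{h(j)}-\bs{g}_j,\qquad \bs{g}_j\ge\bs{0}.
\]
The \emph{tails} of $j$ are the vertices $u$ with $g_j(u)>0$.
A \emph{cycle} is a sequence $v_0,j_1,v_1,\dots,j_\ell,v_\ell$ in which $v_0=v_\ell$, the vertices $v_1,\dots,v_\ell$ are distinct, and each column $j_i$ has head $v_i$ and has $v_{i-1}$ as a tail.

\begin{definition}[Gainfreeness]
The matrix $A$ is \emph{gainfree} if $\prod_{i=1}^{\ell}g_{j_i}(v_{i-1})\ge1$ for every cycle.
\end{definition}

A \emph{Farkas certificate for \eqref{eq:P}} is a vector $\bs{z}$ with $\bs{z}^TA\le\bs{0}^T$ and $\bs{z}^T\bs{b}>0$.
A \emph{Farkas certificate for \eqref{eq:D}} is a vector $\bs{r}\ge\bs{0}$ with $A\bs{r}=\bs{0}$ and $\bs{c}^T\bs{r}<0$.
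Multiplying the constraints by such a vector shows that the problem is infeasible.
Following~\cite{KiM23}, a certifying algorithm must return one of the following:
\begin{description}
\item[(i)] feasible solutions of \eqref{eq:P} and \eqref{eq:D} with equal objective values;
\item[(ii)] a Farkas certificate for \eqref{eq:P} and a feasible solution of \eqref{eq:D};
\item[(iii)] a feasible solution of \eqref{eq:P} and a Farkas certificate for \eqref{eq:D};
\item[(iv)] Farkas certificates for both problems.
\end{description}

An algorithm is \emph{combinatorial} if its only operations on numbers are addition, subtraction, multiplication, and comparison, each of unit cost.
We return a solution of \eqref{eq:D} as a vector of numerators with one common denominator.
Section~\ref{subsec:division} shows that no combinatorial algorithm can do without a denominator.

Finally, $M$ is a symbol.
An expression $\alpha M+\beta$ is stored as the pair $(\alpha,\beta)\in\R^2$, and pairs are compared lexicographically.
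This is a total order, and weak inequalities are preserved under addition and under multiplication by nonnegative reals.
We never multiply two expressions that involve $M$.

\section{Main algorithms}
\label{sec:main}

This section proves the following theorem, which implies~\cite[Theorem~3.1]{KiM23}.

\begin{theorem}[Main]
\label{thm:main}
Problem \eqref{eq:P} with a gainfree Leontief substitution system has a combinatorial certifying algorithm that runs in ${\rm O}(mN)$ time, and hence in ${\rm O}(m^2n)$ time.
\end{theorem}

For each $v\in[m]$, append to $A$ an \emph{artificial} column, numbered $n+v$, that equals $\bs{e}_v$ and has cost $M$.
It has head $v$, and $\bs{g}_{n+v}=\bs{0}$.
Let $\bar A=(A\ \ I)$ and $\bar{\bs{c}}=(\bs{c},M,\dots,M)$ be the extended data.
We split a vector of $\R^{n+m}$ as $(\bs{x},\bs{a})$, where $\bs{a}\in\R^m$ is its artificial part.
Then
\begin{equation}
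\label{eq:split}
\bar A(\bs{x},\bs{a})=A\bs{x}+\bs{a},\qquad
\bar{\bs{c}}^T(\bs{x},\bs{a})=(\bs{1}^T\bs{a})M+\bs{c}^T\bs{x}.
\end{equation}
We treat the dual problem in Section~\ref{subsec:dual} and the primal problem in Section~\ref{subsec:primal}, and combine the two in Section~\ref{subsec:proof}.

\subsection{Certificates for the dual LP problem}
\label{subsec:dual}

Algorithm~\ref{alg:dual} performs $m+1$ rounds of value iteration on the extended data.
It remembers the column $p_k(v)$ chosen for vertex $v$ in round $k$.
These choices define real $(n+m)\times m$ matrices $X_0,\dots,X_{m+1}$, column by column:
\begin{equation}
\label{eq:X}
X_0\bs{e}_v=\bs{e}_{n+v},\qquad
X_k\bs{e}_v=\bs{e}_{p_k(v)}+X_{k-1}\,\bs{g}_{p_k(v)}\quad(k\ge1).
\end{equation}
In words, we produce a unit at $v$ by using column $p_k(v)$ once and supplying its tails as in round $k-1$.

\begin{algorithm}[ht]
\caption{Value iteration with artificial columns}
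\label{alg:dual}
\KwInput{A gainfree Leontief matrix $A$ and a vector $\bs{c}$.}
$\bs{y}^{(0)}\ot(M,\dots,M)$\;
\For{$k=1,\dots,m+1$ {\rm and each} $v\in[m]$}{
$p_k(v)\ot$ a column $j$ of $\bar A$ with head $v$ that minimizes $\bar c_j+\bs{g}_j^T\bs{y}^{(k-1)}$\;
$y^{(k)}(v)\ot$ this minimum value\;
}
\If{$\bs{y}^{(m+1)}\ne\bs{y}^{(m)}$}{
Find $v,s,t$ as in Lemma~\ref{lem:cycle}\;
\Return the first $n$ entries of $X_t\bs{e}_v-X_s\bs{e}_v$\label{line:cycle}\;
}
\If{$c_j+\bs{g}_j^T\bs{y}^{(m)}<0$ {\rm for some} $j$ {\rm with} $h(j)=\emptyset$}{
\Return the first $n$ entries of $\bs{e}_j+X_m\bs{g}_j$\label{line:headless}\;
}
\Return $\bs{y}^{(m)}$\label{line:y}\;
\end{algorithm}

\begin{example}
\label{ex:dual}
Let $A=\left(\begin{smallmatrix}1&-1/2\\-2&1\end{smallmatrix}\right)$ and $\bs{c}=(-1,0)$.
The iterates are
\[
\bs{y}^{(1)}=(M,\tfrac12M),\qquad
\bs{y}^{(2)}=(M-1,\tfrac12M),\qquad
\bs{y}^{(3)}=(M-1,\tfrac12M-\tfrac12).
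\]
Lemma~\ref{lem:cycle} gives $v=2$, $s=1$, and $t=3$, with $X_1\bs{e}_2=(0,1,\frac12,0)$ and $X_3\bs{e}_2=(\frac12,2,\frac12,0)$.
The artificial parts cancel in the difference, and the output $(\frac12,1)$ is a Farkas certificate for \eqref{eq:D}.
\end{example}

\begin{proposition}
\label{prop:dual}
Algorithm~\ref{alg:dual} is combinatorial and runs in ${\rm O}(mN)$ time.
It returns either a Farkas certificate for \eqref{eq:D} or, in line~\ref{line:y}, a vector $\bs{y}^{(m)}$ with $(\bs{y}^{(m)})^TA\le\bs{c}^T$.
\end{proposition}

The proof rests on two lemmas.

\begin{lemma}
\label{lem:inverse}
We have $\bs{y}^{(0)}\ge\bs{y}^{(1)}\ge\dots\ge\bs{y}^{(m+1)}$, and for every $k$,
\[
X_k\ge0,\qquad \bar AX_k=I,\qquad \bar{\bs{c}}^TX_k=(\bs{y}^{(k)})^T.
\]
\end{lemma}

\begin{proof}
The artificial columns give $\bs{y}^{(1)}\le\bs{y}^{(0)}$.
Since all $\bs{g}_j$ are nonnegative, $\bs{y}^{(k)}\le\bs{y}^{(k-1)}$ implies $\bs{y}^{(k+1)}\le\bs{y}^{(k)}$.
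The displayed statements are clear for $k=0$.
For $k\ge1$ and $j=p_k(v)$, induction and \eqref{eq:X} give $X_k\bs{e}_v\ge\bs{0}$ and
\[
\bar AX_k\bs{e}_v=(\bs{e}_v-\bs{g}_j)+\bs{g}_j=\bs{e}_v,\qquad
\bar{\bs{c}}^TX_k\bs{e}_v=\bar c_j+\bs{g}_j^T\bs{y}^{(k-1)}=y^{(k)}(v).\qedhere
\]
\end{proof}

The next lemma is the only place where gainfreeness is needed.

\begin{lemma}
\label{lem:cycle}
If $\bs{y}^{(m+1)}\ne\bs{y}^{(m)}$, then in ${\rm O}(m^2)$ time we can find a vertex $v$ and rounds $s<t$ such that $y^{(t)}(v)<y^{(s)}(v)$ and $X_t\bs{e}_v\ge X_s\bs{e}_v$.
\end{lemma}

\begin{proof}
Say that $v$ \emph{drops} in round $k$ if $y^{(k)}(v)<y^{(k-1)}(v)$.
If this happens with $k\ge2$, then $j=p_k(v)$ satisfies
\[
\bar c_j+\bs{g}_j^T\bs{y}^{(k-1)}=y^{(k)}(v)<y^{(k-1)}(v)\le\bar c_j+\bs{g}_j^T\bs{y}^{(k-2)},
\]
so some tail of $j$ drops in round $k-1$.
By assumption, some vertex drops in round $m+1$.
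Going backwards, we find $v_{m+1},\dots,v_1$ such that $v_k$ drops in round $k$ and, for $k\ge2$, $v_{k-1}$ is a tail of $j_k=p_k(v_k)$.
Two of these $m+1$ vertices coincide.
Choose $s<t$ with $v_s=v_t$ and $t-s$ minimum, and let $v=v_t$.
All this takes ${\rm O}(m^2)$ time, and $y^{(t)}(v)<y^{(t-1)}(v)\le y^{(s)}(v)$.

Artificial columns have no tails, so $v_s,j_{s+1},v_{s+1},\dots,j_t,v_t$ is a cycle of $A$.
Discarding nonnegative terms in \eqref{eq:X} gives $X_k\bs{e}_{v_k}\ge g_{j_k}(v_{k-1})\,X_{k-1}\bs{e}_{v_{k-1}}$.
Hence, by gainfreeness,
\[
X_t\bs{e}_v\ \ge\ \Bigl(\prod_{k=s+1}^{t}g_{j_k}(v_{k-1})\Bigr)X_s\bs{e}_v\ \ge\ X_s\bs{e}_v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
Let $(\bs{r},\bs{a})$ be the vector formed in line~\ref{line:cycle} or line~\ref{line:headless}.
By Lemmas~\ref{lem:inverse} and~\ref{lem:cycle}, it is nonnegative.
Its image under $\bar A$ is $\bs{e}_v-\bs{e}_v$ or $-\bs{g}_j+\bs{g}_j$, respectively, and so is zero.
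Its cost is $y^{(t)}(v)-y^{(s)}(v)$ or $c_j+\bs{g}_j^T\bs{y}^{(m)}$, respectively, and so is negative.
By \eqref{eq:split}, a negative cost forces $\bs{1}^T\bs{a}\le0$, that is, $\bs{a}=\bs{0}$.
Therefore $A\bs{r}=\bs{0}$ and $\bs{c}^T\bs{r}<0$, as required.

Suppose that line~\ref{line:y} is reached.
A column $j$ of $A$ with head $v$ satisfies $y^{(m)}(v)=y^{(m+1)}(v)\le c_j+\bs{g}_j^T\bs{y}^{(m)}$.
A column without a head satisfies $0\le c_j+\bs{g}_j^T\bs{y}^{(m)}$.
Together these say $(\bs{y}^{(m)})^TA\le\bs{c}^T$.

Each round, as well as the final test, takes ${\rm O}(N)$ time.
The matrices $X_k$ are never formed.
Instead, for any $\bs{d}\in\R^m$, \eqref{eq:X} gives
\begin{equation}
\label{eq:eval}
X_k\bs{d}=\sum_{v}d_v\,\bs{e}_{p_k(v)}+X_{k-1}\Bigl(\sum_{v}d_v\,\bs{g}_{p_k(v)}\Bigr).
\end{equation}
The columns $p_k(1),\dots,p_k(m)$ are distinct, so both sums take ${\rm O}(N)$ time.
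Recursing on $k$, we obtain $X_k\bs{d}$ in ${\rm O}(mN)$ time, and at most two such products are needed.
\end{proof}

It remains to replace the symbol $M$ by a number.

\begin{lemma}
\label{lem:number}
Let $\bs{z},\bs{w}\in\R^m$ satisfy $(M\bs{z}+\bs{w})^TA\le\bs{c}^T$.
Then $\bs{z}^TA\le\bs{0}^T$.
Moreover, we can compute $K\ge0$ and $\delta>0$, combinatorially and in ${\rm O}(N)$ time, such that $\bs{y}^*=(K\bs{z}+\delta\bs{w})/\delta$ is feasible for \eqref{eq:D}.
\end{lemma}

\begin{proof}
Let $\alpha_j=-\bs{z}^TA_j$ and $\beta_j=c_j-\bs{w}^TA_j$ for $j\in[n]$.
The hypothesis is $\alpha_jM+\beta_j\ge0$, so $\alpha_j\ge0$, and $\beta_j\ge0$ whenever $\alpha_j=0$.
Let $K=\max_j|\beta_j|$, and let $\delta$ be the least among $1$ and the positive $\alpha_j$.
Then $c_j-(\bs{y}^*)^TA_j=K\alpha_j/\delta+\beta_j\ge0$ for every $j$.
\end{proof}

\subsection{Certificates for the primal LP problem}
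\label{subsec:primal}

One more product \eqref{eq:eval} settles the primal problem.

\begin{proposition}
\label{prop:primal}
Suppose that Algorithm~\ref{alg:dual} returns $\bs{y}^{(m)}=M\bs{z}+\bs{w}$ in line~\ref{line:y}, and let $(\bs{x},\bs{a})=X_m\bs{b}$.
If $\bs{a}\ne\bs{0}$, then $\bs{z}$ is a Farkas certificate for \eqref{eq:P}.
If $\bs{a}=\bs{0}$, then $\bs{x}$ is feasible for \eqref{eq:P} and $\bs{c}^T\bs{x}=(\bs{y}^*)^T\bs{b}$, where $\bs{y}^*$ is given by Lemma~\ref{lem:number}.
\end{proposition}

\begin{proof}
Since $\bs{b}\ge\bs{0}$, Lemma~\ref{lem:inverse} and \eqref{eq:split} give $(\bs{x},\bs{a})\ge\bs{0}$, $A\bs{x}+\bs{a}=\bs{b}$, and
\[
(\bs{1}^T\bs{a})M+\bs{c}^T\bs{x}=(\bs{z}^T\bs{b})M+\bs{w}^T\bs{b}.
\]
If $\bs{a}\ne\bs{0}$, then $\bs{z}^T\bs{b}=\bs{1}^T\bs{a}>0$, while $\bs{z}^TA\le\bs{0}^T$ by Lemma~\ref{lem:number}.
If $\bs{a}=\bs{0}$, then $\bs{x}$ is feasible, $\bs{z}^T\bs{b}=0$, and $\bs{c}^T\bs{x}=\bs{w}^T\bs{b}=(\bs{y}^*)^T\bs{b}$.
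\end{proof}

\subsection{Proof of the main theorem}
\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:dual} on $(A,\bs{c})$.
If it reaches line~\ref{line:y}, then Lemma~\ref{lem:number} and Proposition~\ref{prop:primal} give output (i) or (ii).

Otherwise it returns a Farkas certificate for \eqref{eq:D}.
Keep this certificate, and run the algorithm again on $(A,\bs{0})$.
No vector $\bs{r}$ satisfies $\bs{0}^T\bs{r}<0$, so by Proposition~\ref{prop:dual} the second run reaches line~\ref{line:y}.
Proposition~\ref{prop:primal} then gives a feasible solution of \eqref{eq:P} or a Farkas certificate for \eqref{eq:P}.
Neither notion depends on the cost vector, so we have output (iii) or (iv).

We used at most two runs, one further product \eqref{eq:eval}, and ${\rm O}(N)$ other operations.
All are combinatorial, and the total time is ${\rm O}(mN)$.
\end{proof}

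\section{Discussions}
\label{sec:discussions}

We add two comments on the numbers that the algorithm produces.
Neither is needed for Theorem~\ref{thm:main}.

\subsection{Integer and rational data}

Suppose that $A$, $\bs{b}$, and $\bs{c}$ are integral, so that \eqref{eq:D} is a unit-positive Horn system.
Gainfreeness is then automatic, because all nonzero $g_j(u)$ are at least one.
All computed numbers are integers, and so $\delta=1$ in Lemma~\ref{lem:number}.
Every certificate is therefore integral.
This recovers, in ${\rm O}(mN)$ time, the result of~\cite{KiM23} that the integer feasibility of such systems can be certified.

\begin{remark}
For difference constraints, every column of $A$ has a head and a single tail, of weight one.
Then \eqref{eq:X} telescopes to $X_t\bs{e}_v-X_s\bs{e}_v=\sum_{k=s+1}^t\bs{e}_{j_k}$, the incidence vector of a negative cycle.
The running time becomes ${\rm O}(m(m+n))$, as for the Bellman--Ford algorithm.
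\end{remark}

For rational data, the algorithm is strongly polynomial.
Indeed, the iteration and the recursion \eqref{eq:eval} have ${\rm O}(m)$ stages, and each stage forms sums of ${\rm O}(m+n)$ earlier values multiplied by input entries.
Hence every computed number is a polynomial in the input of degree ${\rm O}(m)$, with integer coefficients whose absolute values sum to $(m+n)^{{\rm O}(m)}$.
Its bit length is thus polynomially bounded.

\subsection{The denominator of the dual solution}
\label{subsec:division}

The algorithm of~\cite{KiM23} divides when it replaces $M$ by a number, and a footnote there suggests avoiding this by calling the procedure of~\cite{JMR92}.
We instead return $K\bs{z}+\delta\bs{w}$ and $\delta$.
If rational numbers are stored as fractions, the entries of $\bs{y}^*$ follow from these by multiplications alone.
For arbitrary real data, one must allow either a denominator or a division.

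\begin{proposition}
No combinatorial algorithm whose running time is bounded in terms of $m$ and $n$ outputs the entries of a feasible solution of \eqref{eq:D} on all real gainfree instances that have one.
\end{proposition}

\begin{proof}
Take $m=n=1$, $A=(-\varepsilon)$, $b=0$, and $c=-1$, where $0<\varepsilon\le1$.
This instance has no cycle, and $y$ is feasible exactly when $y\ge1/\varepsilon$.
The algorithm has finitely many computation paths on these instances, and its output on each path is a polynomial in $\varepsilon$.
The output is therefore bounded on $(0,1]$, whereas $1/\varepsilon$ is not.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have reproved the theorem of Kimura and Makino and improved its running time from ${\rm O}(m^3n)$ to ${\rm O}(m^2n)$.
Once artificial columns are present, value iteration maintains a nonnegative right inverse of the constraint matrix.
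Either the iteration stops changing after $m$ rounds, or two of these inverses differ in some column by a Farkas certificate.
It would be interesting to know whether a similar invariant exists for unit q-Horn systems, for which Kimura and Makino~\cite{KiM23} ask for a certifying algorithm.

\end{document}
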